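\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\far}{\mathrm{far}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\title{Far-field Layers for Large Inflow Data:\\
the Sharp Error in the Vanishing\\ Heat Conductivity Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider radially symmetric stationary inflow of a viscous polytropic gas in the exterior of a ball. Matsumura and Suzuki showed that the flow with heat conductivity $\kappa$ is approximated, with error $O(\kappa^{1/3})$, by the non-conducting flow plus an explicit far-field layer. They assumed small data, an adiabatic exponent less than $2$, and $\kappa\ll\ve^3$, where $\ve$ is the mass flux. We remove all three assumptions. For arbitrary data and every $\kappa>0$ a stationary solution exists, the limiting problem has exactly one solution, and the error of the approximation is bounded above and below by constant multiples of
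\[
|p_--p_+|\min\{1,\kappa/\ve^2\}+\min\{\ve,\kappa\},
\]
where $p_-$ and $p_+$ are the boundary and far-field pressures. For any fixed data the rate is therefore exactly $\kappa$. The stationary solution is unique if $\kappa$ or $\ve$ is small, and we show that uniqueness can fail otherwise.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] compressible Navier--Stokes equations, inflow problem, large data, far-field layer, optimal convergence rate, non-uniqueness
\item[{\it 2020 Mathematics Subject Classification:}] 35Q30, 76N06, 76M45, 34E15.
\end{description}

\section{Introduction}

This paper concerns a gas that is injected steadily through the unit sphere into the exterior domain in $\mathbb R^n$, $n\ge3$. When the heat conductivity is small, the density and temperature reach their far-field values only across a layer located very far from the sphere. Our aim is to justify this picture for data of any size and to determine its exact accuracy.

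The density $\rho>0$, radial velocity $u$ and temperature $\theta>0$ of a radially symmetric stationary flow satisfy, for $r=|x|\ge1$,
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&(r^{n-1}\rho u)_r=0,\\
&r^{1-n}(r^{n-1}\rho u^2)_r+p_r=\mu d_r,\\
&r^{1-n}\Big\{r^{n-1}\rho u\Big(c_V\theta+\frac{u^2}2\Big)+r^{n-1}pu\Big\}_r
=\kappa r^{1-n}(r^{n-1}\theta_r)_r+\mu ud_r+\Psi,
\end{aligned}\right.
\end{equation}
where
\[
p=R\rho\theta,\qquad d=r^{1-n}(r^{n-1}u)_r,\qquad
\Psi=2\nu u_r^2+2\nu(n-1)\frac{u^2}{r^2}+\lambda d^2 .
\]
Here $R$ and $c_V$ are positive constants, $\kappa>0$ is the heat conductivity, and $\mu=2\nu+\lambda$. The viscosity coefficients obey $\nu>0$ and $2\nu+n\lambda\ge0$, so that $\mu>0$ and $\Psi\ge0$. We write $c_P=c_V+R$ and $\gamma=c_P/c_V$. The inflow problem is \eqref{ns} together with
\begin{equation}\label{bc}
(\rho,u,\theta)(1)=(\rho_-,u_-,\theta_-),\qquad
\lim_{r\to\infty}(\rho,u,\theta)(r)=(\rho_+,0,\theta_+),
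\end{equation}
where $\rho_\pm$, $u_-$ and $\theta_\pm$ are positive. A solution is understood to belong to $C^1\times C^2\times C^2$.

Let us recall what is known. Hashimoto and Matsumura constructed radially symmetric inflow and outflow solutions near the far-field state, first for a barotropic gas \cite{HM1} and then for \eqref{ns} \cite{HM3}. The inviscid limits of these solutions are treated in \cite{HM2} and \cite{H}. The limit $\kappa\to0$ was taken up by Matsumura and Suzuki \cite{MS}, whose paper is the closest to ours. They discovered the far-field layer, found its formula, and proved a uniform error bound of order $\kappa^{1/3}$. Their theorem requires small data, $\gamma<2$, and $\kappa\ll(\rho_-u_-)^3$. All of these papers are perturbative.

Large stationary solutions are better understood in one space dimension. The classical example is Gilbarg's shock layer \cite{G}, and large inflow boundary layers on the half-line are studied in \cite{WYY}. On a finite interval, Barker, Melinand and Zumbrun \cite{BMZ} proved existence for arbitrary data by a degree argument. Their computations indicate uniqueness for polytropic gases and non-uniqueness for an artificial equation of state. For the limit $\kappa\to0$ in the one-dimensional time-dependent problem, see \cite{GJ}.

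We use no smallness of the data. In particular the injection may be supersonic, and the pressure and temperature ratios may be large. Three arguments replace the iteration of \cite{MS}. First, a lower bound on the momentum flux, combined with the entropy inequality, bounds all solutions uniformly in $\kappa$. Second, a sign argument estimates the linearized system for every $\gamma$ and $\kappa$. Third, the scaling invariance of the ideal gas allows us to compare any two solutions of the limiting problem, which proves its uniqueness and nondegeneracy.

The integrated form of the equations and the layer profile are taken from \cite{HM3,MS}. The use of degree theory for large stationary flows follows the example of \cite{BMZ}, although the map and the estimates are different. The monotonicity of the entropy flux is classical, and so are the sign arguments for cooperative and competitive systems \cite{Sm}.

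As for notation, $\|f\|=\sup_{r\ge1}|f(r)|$ and $f(\infty)=\lim_{r\to\infty}f(r)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,\nu,\lambda,R,c_V$ and the number $M$ in \eqref{data} below. They never depend on $\ve$ or $\kappa$.

\section{Main Results}\label{S2}

Put
\[
v=\frac1\rho,\qquad v_\pm=\frac1{\rho_\pm},\qquad p_\pm=\frac{R\theta_\pm}{v_\pm},\qquad
\ve=\rho_-u_-,\qquad \beta=|p_--p_+| .
\]
We take $(v_\pm,\theta_\pm,\ve)$ as the data. To express uniformity, we fix an arbitrary $M\ge1$ and assume
\begin{equation}\label{data}
M^{-1}\le v_\pm,\theta_\pm\le M,\qquad 0<\ve\le M .
\end{equation}
Any inflow data satisfy \eqref{data} for some $M$. We begin with solvability.

\begin{thm}\label{thm1}
Let $n\ge3$ and $\gamma>1$, and assume \eqref{data}. For every $\kappa>0$ the problem \eqref{ns}--\eqref{bc} has a solution, and every solution satisfies $C^{-1}\le v,\theta\le C$. There is a constant $\delta_0>0$, depending only on $n,\nu,\lambda,R,c_V,M$, such that the solution is unique in each of the following cases:
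\[
\text{\rm(a)}\quad \min\{\ve,\kappa\}\le\delta_0;\qquad\qquad
\text{\rm(b)}\quad \lambda\le0\ \text{ and }\ \kappa\ge c_P\mu .
\]
\end{thm}

Uniqueness is meant among all solutions. For $n=3$ and the Stokes relation $\lambda=-2\nu/3$, case (b) says that the Prandtl number $c_P\nu/\kappa$ is at most $3/4$.

As in \cite{MS}, the \emph{limiting problem} is \eqref{ns} with $\kappa=0$, posed in $C^1\times C^2\times C^1$ under the conditions
\begin{equation}\label{bc0}
(\rho,u,\theta)(1)=(\rho_-,u_-,\theta_-),\qquad u(\infty)=0,\qquad p(\infty)=p_+ .
\end{equation}

\begin{pro}\label{pro2}
Let $n\ge3$ and $\gamma>1$, and assume \eqref{data}. The limiting problem has exactly one solution $(\rho^0,u^0,\theta^0)$. With $v^0=1/\rho^0$, it satisfies
\[
C^{-1}\le v^0,\theta^0\le C,\qquad \|v^0-v_-\|+\|\theta^0-\theta_-\|\le C(\beta+\ve).
\]
The limits $v^0_\infty=v^0(\infty)$ and $\theta^0_\infty=\theta^0(\infty)$ exist, and $R\theta^0_\infty=p_+v^0_\infty$.
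\end{pro}

The far-field layer of \cite{MS} can be written as
\begin{equation}\label{layer}
v^\far=(v_+-v^0_\infty)\,\omega,\qquad
\theta^\far=(\theta_+-\theta^0_\infty)\,\omega,\qquad
u^\far=\ve r^{1-n}v^\far,
\end{equation}
where
\[
\omega(r)=\frac{e^{-Kr^{2-n}}-e^{-K}}{1-e^{-K}},\qquad K=\frac{c_P\ve}{(n-2)\kappa}.
\]
Our main theorem shows that these formulas need no correction at large amplitude, and it gives the exact size of the error.

\begin{thm}\label{thm3}
Let $n\ge3$ and $\gamma>1$, assume \eqref{data}, and let $\kappa>0$ be arbitrary. For any solution of \eqref{ns}--\eqref{bc}, the error
\[
\cE:=\|v-v^0-v^\far\|+\|\theta-\theta^0-\theta^\far\|
\]
satisfies
\begin{equation}\label{main}
c\Delta\le\cE\le C\Delta,\qquad
\Delta:=|p_--p_+|\min\Big\{1,\frac{\kappa}{\ve^2}\Big\}+\min\{\ve,\kappa\}.
\end{equation}
Moreover, $\|r^{n-1}(u-u^0-u^\far)\|\le C\ve\Delta$.
\end{thm}

For any fixed data, $\cE$ is thus exactly of order $\kappa$ as $\kappa\to0$. There are no exceptional data with faster convergence. If $v_\pm$ and $\theta_\pm$ are fixed with $p_-\ne p_+$, and $\ve\le M$ varies with $\kappa$, then $\cE\to0$ if and only if $\kappa/\ve^2\to0$. This threshold compares two lengths. The pressure adjusts from $p_-$ to $p_+$ within a distance of order $\ve$ from the sphere, while heat is conducted upstream over a distance of order $\kappa/\ve$.

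\begin{rem}\rm
Let $\delta=\ve+|v_--v_+|+|\theta_--\theta_+|$. Theorem 2.3 of \cite{MS} gives $\cE\le C\delta\kappa^{1/3}$ when $\gamma<2$ and $\delta+\kappa/\ve^3$ is small. Under those hypotheses, its proof contains the bound $C\delta\kappa/\ve^2$ before the exponent is simplified. Both bounds follow from \eqref{main}, since $\Delta\le C\delta\kappa/\ve^2$, and $\kappa/\ve^2\le\kappa^{1/3}$ for $\kappa\le\ve^3$. What is new is the removal of the three hypotheses, the sharp form of $\Delta$, and the lower bound. Since also $\Delta\le C\delta$, the estimate $\|v-v_+\|+\|\theta-\theta_+\|\le C\delta$ of \cite[Theorem 2.1]{MS} holds for all $\gamma$ and $\kappa$.
\end{rem}

Theorem \ref{thm3} is stated for any solution because uniqueness does not hold in general.

\begin{thm}\label{thm4}
For $n=3$, there exist admissible coefficients $\nu,\lambda,R,c_V,\kappa$ and inflow data for which \eqref{ns}--\eqref{bc} has more than one solution.
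\end{thm}

In this example $\gamma$ and $\lambda/\nu$ are large. We do not know whether uniqueness holds outside the cases (a) and (b) when, say, $\gamma\le5/3$.

The paper is arranged as follows. Section \ref{S3} contains the integrated equations and three linear lemmas. Section \ref{S4} proves the uniform bounds and existence, and Section \ref{S5} treats the limiting problem. In Section \ref{S6} we insert the layer into the equations. Section \ref{S7} proves Theorem \ref{thm3} and uniqueness in case (a). Case (b) and Theorem \ref{thm4} are proved in Section \ref{S8}.

\section{Reformulation and Preliminary}\label{S3}

\subsection{Reformulation}

We treat $\kappa>0$ and $\kappa=0$ together. Set
\[
k=\frac\kappa\ve,\qquad Y=\frac1{n-2},\qquad y=\frac{1-r^{2-n}}{n-2}\in[0,Y),\qquad \partial_y=r^{n-1}\partial_r .
\]
Arguments of functions refer to $r$ unless we say otherwise. Conservation of mass gives $u=\ve r^{1-n}v$ and $d=\ve r^{1-n}v_r$. Since $u(\infty)=0$, we have $v=o(r^{n-1})$. We may therefore define
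\begin{equation}\label{defs}
\begin{gathered}
I[v](r)=(n-1)\ve^2\int_r^\infty\frac{v(s)}{s^{2n-1}}\,ds,\qquad P=p_++I[v],\qquad
\sigma=P-\ve^2r^{2-2n}v,\\
N=\frac{P+\sigma}2,\qquad D=2\nu(n-1)\ve r^{-n}v^2,\qquad h=Nv+D .
\end{gathered}
\end{equation}
The functions $P,\sigma,N$ tend to $p_+$ at infinity. Note that $Nv=\sigma v+u^2/2$ and
\begin{equation}\label{a0}
h=Pv+a_0v^2,\qquad a_0(r):=2\nu(n-1)\ve r^{-n}-\tfrac12\ve^2r^{2-2n}.
\end{equation}
Direct differentiation gives
\begin{equation}\label{ids}
\begin{gathered}
\sigma_r=-\ve r^{1-n}u_r,\qquad N_r=-\tfrac12\ve^2r^{2-2n}v_r,\\
(Nv)_r=\sigma v_r,\qquad \ve^{-1}r^{n-1}\Psi=\mu dv_r-D_r .
\end{gathered}
\end{equation}

The momentum equation now says that $p-\sigma-\mu d$ is constant. Hence $r^{1-n}v_r$ has a limit at infinity. This limit is zero because $v=o(r^{n-1})$, so the constant vanishes. The energy equation, multiplied by $r^{n-1}/\ve$, says that $c_V\theta+u^2/2+(p-\mu d)v+D-k\theta_y$ is a constant $E$. We arrive at
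\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\mu\ve r^{1-n}v_r=p-\sigma,\qquad p=R\theta/v,\\
&k\theta_y=c_V\theta+h-E,\\
&(v,\theta)(1)=(v_-,\theta_-),\qquad (v,\theta)(\infty)=(v_+,\theta_+)\ \text{ if }k>0 .
\end{aligned}\right.
\end{equation}
If $k=0$, then $v$ and $\theta$ are bounded, by the second equation and $N(\infty)=p_+$.

By a solution of \eqref{sys} we mean a pair of bounded positive $C^1$ functions $(v,\theta)$ together with a constant $E$. Such a pair is smooth, and reversing the computation gives a solution of \eqref{ns}. For $k=0$, the conditions \eqref{bc0} at infinity will follow from boundedness and Lemma \ref{decay}. It is therefore enough to study \eqref{sys}.

By \eqref{ids} and \eqref{sys}, $h_r=pv_r-\ve^{-1}r^{n-1}\Psi$. Consequently the entropy flux is nondecreasing:
\begin{equation}\label{entropy}
S:=c_V\log\theta+R\log v-\frac{k\theta_y}\theta,\qquad
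S_r=r^{n-1}\Big(\frac{\Psi}{\ve\theta}+\frac{k\theta_r^2}{\theta^2}\Big)\ge0 .
\end{equation}

\subsection{Preliminary}

In the following lemmas, all coefficients and sources are continuous. The first lemma is the one that removes the conditions $\gamma<2$ and $\kappa\ll\ve^3$ from the linear theory.

\begin{lem}\label{linear}
Let $k>0$, $A(r)>0$ and $b(r)\ge b_0>0$, and let $f,g$ be bounded. Suppose that $w,\phi\in C^1$ and $e\in\mathbb R$ satisfy
\[
Aw_r=R\phi-bw+f,\qquad k\phi_y=c_V\phi+p_+w+g-e,\qquad w(1)=\phi(1)=\phi(\infty)=0 .
\]
Then $\|w\|+\|\phi\|+|e|\le C(\|f\|+\|g\|)$, where $C$ depends only on $b_0,R,c_V$ and an upper bound for $p_+$.
\end{lem}

\begin{proof}
The solution of $A\hat w_r=-b\hat w+f$, $\hat w(1)=0$, satisfies $\|\hat w\|\le\|f\|/b_0$. Replacing $(w,g)$ by $(w-\hat w,g+p_+\hat w)$, we may assume $f=0$. We claim that
\begin{equation}\label{quadrant}
c_V\phi\le e+\|g\|\quad\text{at every point where $w\ge0$ and $\phi\ge0$.}
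\end{equation}
Suppose this fails at $r_1$. Then $\phi_y(r_1)>0$. On the maximal interval $[r_1,r_2)$ where $\phi_y>0$, we have $\phi\ge\phi(r_1)\ge0$, and hence $w\ge0$ by the first equation. Thus $k\phi_y\ge c_V\phi(r_1)-e-\|g\|>0$ there, and $r_2=\infty$. This contradicts $\phi(\infty)=0$.

Apply \eqref{quadrant} at $r=1$, both to the solution and to its negative. This gives $|e|\le\|g\|$. It follows that $\phi\le2\|g\|/c_V$ wherever $w\ge0$. So $w_r<0$ wherever $w>2R\|g\|/(b_0c_V)$, and $w$ never exceeds this value. The lower bound for $w$ is symmetric. Finally, $c_V|\phi|\le p_+\|w\|+2\|g\|$ at an interior extremum of $\phi$.
\end{proof}

\begin{lem}\label{singular}
Let $k_j\to0$ with $k_j>0$, and let $k_j\partial_y\phi_j=c_V\phi_j+H_j$. Assume that $\phi_j$ and $H_j$ are uniformly bounded and that $H_j\to H$ locally uniformly on $[1,\infty)$. Then $c_V\phi_j\to-H$ locally uniformly on $[1,\infty)$, including the point $r=1$.
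\end{lem}

\begin{proof}
In the variable $y$,
\[
\phi_j(y)=e^{-c_V(Y-y)/k_j}\phi_j(Y)-\frac1{k_j}\int_y^Ye^{-c_V(y'-y)/k_j}H_j(y')\,dy' .
\]
The first term tends to zero locally uniformly in $y<Y$. The kernel concentrates at $y'=y$, with mass tending to $1/c_V$.
\end{proof}

\begin{lem}\label{compare}
On an interval with left endpoint $r_1$, suppose that
\[
Aw_r=b_1w-\gamma Q+f,\qquad Q_r=-b_2w,
\]
where $A>0$, $b_2>0$, $w(r_1)\le0$ and $f<\gamma Q(r_1)$ throughout. Then $w\le0$ and $Q\ge Q(r_1)$ on the whole interval.
\end{lem}

\begin{proof}
As long as $f<\gamma Q$, variation of constants gives $w\le0$, and therefore $Q\ge Q(r_1)$. Hence the inequality $f<\gamma Q$ cannot fail at a first point.
\end{proof}

\section{Solvability}\label{S4}

\begin{lem}\label{apriori}
Assume \eqref{data} and let $k\ge0$. Every solution of \eqref{sys} satisfies
\[
N\ge p_+/2,\qquad C^{-1}\le v,\theta\le C,\qquad |E|\le C(1+k).
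\]
\end{lem}

\begin{proof}
\emph{Step 1: the bound for $N$.} Wherever $N<p_+/2$, we have $\sigma=2N-P<0$. Then $v_r>0$ by \eqref{sys}, and $N_r<0$ by \eqref{ids}. So once $N$ is below $p_+/2$ it stays there, which contradicts $N(\infty)=p_+$. Thus $N\ge p_+/2$, and in particular $h>0$.

\emph{Step 2: bounds in terms of $\Theta:=\|\theta\|$.} The first equation of \eqref{sys} reads
\begin{equation}\label{vsq}
\mu\ve r^{1-n}vv_r=R\theta+\tfrac12u^2-Nv .
\end{equation}
Since $u_r\le d$ and $N>0$, this implies
\begin{equation}\label{gronwall}
(u^2)_y\le\frac\ve\mu\,(2R\theta+u^2).
\end{equation}
The variable $y$ ranges over a finite interval, so Gronwall's inequality gives $\|u\|^2\le C(1+\Theta)$. By \eqref{vsq} and Step 1, $v_r<0$ wherever $p_+v>2R\Theta+\|u\|^2$. Also $P\le p_++\ve\|u\|$ and $h(1)\le P(1)v_-+C$. Hence
\begin{equation}\label{step2}
\|v\|\le C(1+\Theta),\qquad \|P\|+h(1)\le C(1+\Theta)^{1/2}.
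\end{equation}

\emph{Step 3: the temperature.} Let $r_*$ be a point where $k\theta_y=0$. Then $E>c_V\theta(r_*)$. In the inequality $S(1)\le S(r_*)$, substitute $k\theta_y(1)=c_V\theta_-+h(1)-E$. The result is
\begin{equation}\label{step3}
c_V\theta(r_*)<E\le c_V\theta_-+h(1)
+\theta_-\Big(c_V\log\frac{\theta(r_*)}{\theta_-}+R\log\frac{v(r_*)}{v_-}\Big).
\end{equation}
If $k=0$, this holds at every point. If $k>0$, each of $\sup\theta$ and $\inf\theta$ either equals one of $\theta_\pm$ or is attained at such a point. From \eqref{step2} and \eqref{step3} we obtain
\[
\Theta\le C(1+\Theta)^{1/2}+C\log(2+\Theta).
\]
Thus $\Theta$, $\|v\|$, $\|P\|$ and $\|h\|$ are at most $C$. The right side of \eqref{step3} is positive, so $\log\theta(r_*)\ge-C$. This gives $\theta\ge c$.

Finally, $v_r>0$ wherever $v<R\inf\theta/\|P\|$, and so $v\ge c$. Integrating the second equation of \eqref{sys} over $0\le y<Y$ bounds $E$.
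\end{proof}

We use the Leray--Schauder theorem in the following form \cite[Chapter 2]{De}. Let $\cO$ be a bounded open convex subset of a Banach space $X$. Let $\cT_s:\overline\cO\to X$, $s_0\le s\le s_1$, be jointly continuous with relatively compact joint range. If no $\cT_s$ has a fixed point on $\partial\cO$, and if $\cT_{s_0}(\overline\cO)\subset\cO$, then $\cT_{s_1}$ has a fixed point.

\begin{pro}\label{exist}
Assume \eqref{data}. For every $\kappa>0$ the problem \eqref{sys} has a solution.
\end{pro}

\begin{proof}
We fix $\kappa,v_\pm,\theta_\pm$ and use $\ve$ as the homotopy parameter. Put
\[
\theta^*=\theta_-+(\theta_+-\theta_-)\,y/Y .
\]
Choose $C_0$ so that $[C_0^{-1},C_0]$ contains $v_-$, the values of $\theta^*$ and $R\theta^*/p_+$, and the values of $v$ and $\theta$ for all solutions with $0<\ve\le M$. Let $X$ be the space of pairs of continuous functions on $[1,\infty]$. Let $\cO$ consist of the pairs with values in $((2C_0)^{-1},2C_0)$.

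For $(v,\theta)\in\overline\cO$, form $\sigma$ and $h$ by \eqref{defs}, and let $\bar E$ be the mean of $c_V\theta+h$ over $0\le y\le Y$. Define $\cT_\ve(v,\theta)=(\tilde v,\tilde\theta)$ by
\begin{gather*}
\tilde\theta=\theta^*+\frac\ve\kappa\int_0^y(c_V\theta+h-\bar E)\,dy',\qquad
F=\frac{R\tilde\theta+(p_+-\sigma)v}{p_+},\\
\tilde v(r)=e^{-\Phi(r)}v_-+\int_1^re^{\Phi(s)-\Phi(r)}\Phi'(s)F(s)\,ds,\qquad
\Phi(r)=\frac{p_+}{\mu\ve}\int_1^r\frac{s^{n-1}}{v(s)}\,ds .
\end{gather*}
Then $\tilde\theta$ has the boundary values $\theta_\pm$, and $\mu\ve r^{1-n}v\tilde v_r=R\tilde\theta-p_+\tilde v+(p_+-\sigma)v$. Moreover,
\[
|\tilde\theta_y|\le C(1+\ve/\kappa),\qquad |F-v_+|\le C(1+\ve/\kappa)\,r^{2-n}.
\]
Let $\ve$ range over a compact subinterval of $(0,M]$. The images are then bounded and locally equi-Lipschitz, and they tend to $(v_+,\theta_+)$ uniformly as $r\to\infty$. So the joint range is relatively compact. The formulas are continuous in $(\ve,v,\theta)$ on compact intervals of $r$, and the uniform behavior at infinity gives continuity in $X$.

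The fixed points of $\cT_\ve$ are exactly the solutions of \eqref{sys}. By the choice of $C_0$, none lies on $\partial\cO$. Finally,
\begin{equation}\label{largek}
\|\tilde\theta-\theta^*\|\le C\ve/\kappa,\qquad \|F-R\theta^*/p_+\|\le C(\ve/\kappa+\ve^2),
\end{equation}
and $\tilde v(r)$ is an average of $v_-$ and values of $F$. Hence $\cT_\ve(\overline\cO)\subset\cO$ for small $\ve$, and the Leray--Schauder theorem applies.
\end{proof}

\begin{rem}\label{cont}\rm
The map above is also continuous in $\kappa$, and its compactness is uniform for $\kappa$ in compact subsets of $(0,\infty)$. Hence, if the solution is unique for every $\kappa$, it depends continuously on $\kappa$ in $X$. By \eqref{largek}, $\theta\to\theta^*$ uniformly as $\kappa\to\infty$.
\end{rem}

\section{Limiting Problem}\label{S5}

\begin{lem}\label{compact}
Let $(v_j,\theta_j)$ solve \eqref{sys} with $k_j\ge0$ and $k_j\to0$. Assume that the data satisfy \eqref{data} and converge to data with $\ve>0$. Then a subsequence converges locally uniformly to a solution of \eqref{sys} with $k=0$ and the limiting data.
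\end{lem}

\begin{proof}
By Lemma \ref{apriori}, the constants $E_j$ are bounded and the derivatives of $v_j$ are locally bounded. Along a subsequence, $E_j\to E$ and $v_j\to v$ locally uniformly. Dominated convergence gives the local uniform convergence of $\sigma_j$ and $h_j$. Hence $c_V\theta_j\to E-h$ locally uniformly, by Lemma \ref{singular} if $k_j>0$ and directly if $k_j=0$. In particular $\theta(1)=\theta_-$. The lower bounds persist, and we can pass to the limit in the integrated first equation.
\end{proof}

For $k=0$, we eliminate $\theta$ by means of $c_V\theta=E-Pv-a_0v^2$. This gives
\begin{equation}\label{planar}
\begin{gathered}
\mu\ve r^{1-n}v_r=(\gamma-1)\frac Ev+av-\gamma P,\qquad P_r=-(n-1)\ve^2r^{1-2n}v,\\
E=c_V\theta_-+v_-P(1)+a_0(1)v_-^2,
\end{gathered}
\end{equation}
where
\[
a(r)=\frac{\gamma+1}2\,\ve^2r^{2-2n}-2(\gamma-1)\nu(n-1)\ve r^{-n}.
\]
The difference of two solutions, and the linearization at one solution, both satisfy
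\begin{equation}\label{diff}
\begin{gathered}
\mu\ve r^{1-n}w_r=(\gamma-1)\frac{ev-Ew}{v(v+tw)}+aw-\gamma Q,\\
Q=I[w],\qquad e=v_-Q(1),\qquad w(1)=0 .
\end{gathered}
\end{equation}
Here $t=1$ if $(v+w,E+e)$ is a second solution, and $t=0$ for the linearization.

The difficulty in \eqref{diff} is that $e$ and $Q$ push $w$ in opposite directions. We remove $e$ by using the invariance of the differential equations in \eqref{planar} under $(v,P,E)\mapsto(sv,sP,s^2E)$, $s>0$.

\begin{lem}\label{nondeg}
Let $(v,\theta,E)$ solve \eqref{sys} with $k=0$. Let $w$ be a bounded solution of \eqref{diff}, where either $t=0$, or $t=1$ and $v+w$ is a second solution. Then $w\equiv0$.
\end{lem}

\begin{proof}
Write $\hat v=v+tw>0$. If $Q(1)=0$, then $e=0$, and $(w,Q)$ solves a homogeneous linear system with zero initial values. So $w\equiv0$.

Otherwise we may assume $Q(1)>0$, by changing the sign of $w$ if $t=0$ and by exchanging the two solutions if $t=1$. Let $r_1\ge1$ be the first point with $\sigma(r_1)\ge0$. It exists because $\sigma(\infty)=p_+$. On $[1,r_1)$ we have $v_r>0$, so $v\ge v_-$ on $[1,r_1]$. Now
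\[
\frac{ev-Ew}{v\hat v}=\frac ev-\frac{E+te}{v\hat v}\,w,
\qquad (\gamma-1)\frac ev\le(\gamma-1)Q(1)<\gamma Q(1)\quad\text{on }[1,r_1].
\]
Lemma \ref{compare} yields $w(r_1)\le0$ and $Q(r_1)\ge Q(1)$.

Since $2E=2c_V\theta+(P+\sigma)v+2D$ and $\sigma(r_1)\ge0$, we have $2E>P(r_1)v(r_1)\ge P(r_1)v_-$. Set
\[
\xi=\frac e{2E}>0,\qquad \tilde w=w-\xi v,\qquad \tilde Q=Q-\xi P .
\]
Then $\tilde w(r_1)<0$. Also $\xi P(r_1)=Q(1)\,v_-P(r_1)/(2E)<Q(1)$, so $\tilde Q(r_1)>0$. Subtracting $\xi$ times \eqref{planar} from \eqref{diff}, we find
\begin{gather*}
\mu\ve r^{1-n}\tilde w_r=\Big(a-\frac{(\gamma-1)(1+t\xi)E}{v\hat v}\Big)\tilde w-\gamma\tilde Q-\frac{(\gamma-1)t\xi^2E}{\hat v},\\
\tilde Q_r=-(n-1)\ve^2r^{1-2n}\tilde w .
\end{gather*}
The source term is nonpositive. By Lemma \ref{compare}, $\tilde Q\ge\tilde Q(r_1)>0$ on $[r_1,\infty)$. This contradicts $\tilde Q(\infty)=-\xi p_+<0$.
\end{proof}

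Proposition \ref{exist} and Lemmas \ref{compact} and \ref{nondeg} show that \eqref{sys} with $k=0$ has exactly one solution. We mark it, and the quantities formed from it, with the superscript $0$.

\begin{lem}\label{decay}
There is $c_0>0$ such that, with $G(r)=e^{-c_0(r^n-1)/\ve}$,
\begin{align}
|p^0-p_+|&\le C(\beta G+\ve^2r^{2-2n}),\label{dec1}\\
|v^0_y|+|\theta^0_y|&\le C(\beta\ve^{-1}G+\ve r^{-2}).\label{dec2}
\end{align}
The limits $v^0_\infty$ and $\theta^0_\infty$ exist, and for $r\ge2$,
\begin{equation}\label{dec3}
\Big|\theta^0-\theta^0_\infty+\frac{2\nu(n-1)(v^0_\infty)^2}{c_P}\,\frac{\ve}{r^{n}}\Big|\le\frac{C\ve}{r^{2n-2}} .
\end{equation}
\end{lem}

\begin{proof}
We omit the superscript. The function $q=p-\sigma=\mu\ve r^{1-n}v_r$ equals the right side of the first equation in \eqref{planar}. Differentiation gives
\[
q_r=-\frac{r^{n-1}}{\mu\ve}\Big(\frac{(\gamma-1)E}{v^2}-a\Big)q+a_rv-\gamma P_r .
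\]
Here $|a_rv-\gamma P_r|\le C\ve r^{-n-1}$ and $|q(1)|\le\beta+C\ve^2$. Since $E\ge c_V\theta_-$ and $a\le C\ve^2r^{2-2n}$, the damping coefficient is at least $cr^{n-1}/\ve-Cr^{1-n}$. The function $r^{1-n}$ is integrable, so
\[
|q(r)|\le C(\beta+\ve^2)e^{-c(r^n-1)/\ve}+C\ve\int_1^re^{-c(r^n-s^n)/\ve}s^{-n-1}\,ds .
\]
For $1\le s\le r$ we have $(r/s)^{2n}\le(1+r^n-s^n)^2\le Ce^{c(r^n-s^n)/(2\ve)}$. Therefore
\[
|q|\le C\big(\beta e^{-c(r^n-1)/\ve}+\ve^2r^{-2n}\big).
\]
This proves \eqref{dec1}. With a smaller exponent $c_0$, it also proves \eqref{dec2}, because $\mu\ve v_y=r^{2n-2}q$ and $c_V\theta_y=-\sigma v_y-D_y$. In particular $v$ and $\theta$ have limits at infinity.

For $r\ge2$ we have $G\le C\ve^2r^{-2n}$. Hence $|q|\le C\ve^2r^{-2n}$ and $|v-v^0_\infty|\le C\ve r^{-n}$. Now \eqref{dec3} follows from the identity $c_P\theta=E+qv-u^2/2-D$.
\end{proof}

We shall often use the elementary bounds $G\le e^{-c_0y/\ve}$ and $G\le Cr^{-n}$.

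\begin{proof}[Proof of Proposition \ref{pro2}]
Existence and uniqueness were shown above, and $p^0(\infty)=p_+$ by \eqref{dec1}. The remaining assertions follow from Lemma \ref{apriori} and from integrating \eqref{dec2} in $y$.
\end{proof}

\section{Far-field Layer}\label{S6}

From now on $k>0$. We put $m=n/(n-2)>1$ and $z=Y-y$, so that
\[
r^{-n}=\{(n-2)z\}^m,\qquad r^{2-2n}=\{(n-2)z\}^{m+1}.
\]
In this notation,
\[
\Delta=\beta\min\{1,k/\ve\}+\ve\min\{1,k\},\qquad
\omega=\frac{e^{-c_Pz/k}-e^{-c_PY/k}}{1-e^{-c_PY/k}} .
\]
We have $0\le\omega\le e^{-c_Pz/k}$ and $0\le\omega_y\le C(1+k^{-1})e^{-c_Pz/k}$. Maximizing in $z$ gives
\begin{equation}\label{omega}
\|r^{-n}\omega\|+\|r^{1-n}\omega_r\|\le C\min\{1,k\}^m .
\end{equation}
Since $R\theta^0_\infty=p_+v^0_\infty$, the layer \eqref{layer} satisfies
\begin{equation}\label{layereq}
R\theta^\far=p_+v^\far,\qquad k\theta^\far_y=c_V\theta^\far+p_+v^\far+\text{constant}.
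\end{equation}

Let $(v_1,\theta_1)$ be a solution of \eqref{sys}. Let $(v_2,\theta_2)$ be either a solution of the same problem or the limiting solution. Define the linear operators
\[
\Sigma[w]=I[w]-\ve^2r^{2-2n}w,\qquad
\cB[w]=v_1I[w]+\big(I[v_2]+a_0(v_1+v_2)\big)w .
\]
By \eqref{defs} and \eqref{a0},
\[
\sigma_1-\sigma_2=\Sigma[v_1-v_2],\qquad h_1-h_2=p_+(v_1-v_2)+\cB[v_1-v_2].
\]
We also have $v_1(p_1-p_2)=R(\theta_1-\theta_2)-p_2(v_1-v_2)$. Lemma \ref{apriori} and $n\ge3$ give
\begin{equation}\label{lower-order}
\|\Sigma[w]\|+\|\cB[w]\|\le C\ve\|r^{-n}w\|,\qquad |\cB[w]|\le C\ve r^{-n}\|w\| .
\end{equation}

\begin{lem}\label{remainder}
Take $(v_1,\theta_1)=(v,\theta)$ and $(v_2,\theta_2)=(v^0,\theta^0)$, and put
\[
w=v-v^0-v^\far,\qquad \phi=\theta-\theta^0-\theta^\far .
\]
Then $w(1)=\phi(1)=\phi(\infty)=0$, and for some constant $e$,
\begin{equation}\label{rem}
\left\{
\begin{aligned}
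&\mu\ve r^{1-n}vw_r=R\phi-p^0w-v\Sigma[w]+f,\\
&k\phi_y=c_V\phi+p_+w+\cB[w]+g-e-k\theta^0_y .
\end{aligned}\right.
\end{equation}
The sources satisfy
\begin{equation}\label{sources}
\|f\|\le C\Delta,\qquad \|g\|\le C\ve\min\{1,k\}^m,\qquad |g|\le C\ve r^{-n}.
\end{equation}
\end{lem}

\begin{proof}
Subtract the two systems \eqref{sys} and use \eqref{layereq}. This gives \eqref{rem} with
\[
f=(p_+-p^0)v^\far-v\Sigma[v^\far]-\mu\ve r^{1-n}vv^\far_r,\qquad g=\cB[v^\far].
\]
The bounds for $g$ follow from \eqref{omega} and \eqref{lower-order}. By \eqref{dec1}, $|p^0-p_+|\le C(\beta+\ve)r^{-n}$. Hence $\|f\|\le C(\beta+\ve)\min\{1,k\}$. This is at most $C\Delta$ because $k\le Mk/\ve$.
\end{proof}

\section{Vanishing Heat Conductivity Limit}\label{S7}

\subsection{Stability and the upper bound}

\begin{pro}\label{stability}
There is $\delta_0>0$ with the following property. Assume \eqref{data} and $\min\{\ve,\kappa\}\le\delta_0$, and let $(v_i,\theta_i)$, $i=1,2$, be as in Section \ref{S6}. If $f,g$ are bounded and continuous, and bounded functions $w,\phi\in C^1$ satisfy
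\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\mu\ve r^{1-n}v_1w_r=R\phi-p_2w-v_1\Sigma[w]+f,\\
&k\phi_y=c_V\phi+p_+w+\cB[w]+g-e,\\
&w(1)=\phi(1)=\phi(\infty)=0
\end{aligned}\right.
\end{equation}
for some $e\in\mathbb R$, then $\|w\|+\|\phi\|\le C(\|f\|+\|g\|)$.
\end{pro}

\begin{proof}
Since $p_2\ge c$, Lemma \ref{linear} and \eqref{lower-order} give
\begin{equation}\label{garding}
\|w\|+\|\phi\|+|e|\le C\big(\|f\|+\|g\|+\ve\|r^{-n}w\|\big).
\end{equation}
There is thus $\ve_0>0$ such that the assertion holds for $\ve\le\ve_0$ and all $\kappa$.

It remains to treat $\ve_0\le\ve\le M$ and small $\kappa$. If the assertion failed, there would be a sequence of problems \eqref{lin} with $\ve_j\in[\ve_0,M]$ and
\[
\kappa_j\to0,\qquad \|w_j\|+\|\phi_j\|=1,\qquad \|f_j\|+\|g_j\|\to0 .
\]
By \eqref{garding}, $e_j$ is bounded and $\|r^{-n}w_j\|\ge c$ for large $j$. By \eqref{lin}, the derivatives of $w_j$ are locally bounded. Pass to a subsequence along which the data converge, $e_j\to e$, and $w_j\to w$ locally uniformly. The limit $w$ is bounded. It is not identically zero, because the weight $r^{-n}$ decays.

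By Lemma \ref{compact} and the uniqueness of the limiting solution, both $(v_1,\theta_1)$ and $(v_2,\theta_2)$ converge locally uniformly to $(v^0,\theta^0)$ along a further subsequence. Lemma \ref{singular} then shows that $\phi_j$ converges locally uniformly to a function $\phi$. With $Q=I[w]$, the limit satisfies $w(1)=\phi(1)=0$ and
\begin{gather*}
\mu\ve r^{1-n}w_r=\frac{R\phi-p^0w}{v^0}+\ve^2r^{2-2n}w-Q,\\
c_V\phi=e-(P^0+2a_0v^0)w-v^0Q .
\end{gather*}
At $r=1$ the second equation gives $e=v_-Q(1)$. Eliminating $\phi$, and using $c_V\theta^0=E^0-P^0v^0-a_0(v^0)^2$, we obtain \eqref{diff} with $t=0$. Lemma \ref{nondeg} gives $w\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, except for case \textup{(b)}]
Existence and the bounds are given by Proposition \ref{exist} and Lemma \ref{apriori}. The difference of two solutions satisfies \eqref{lin} with $f=g=0$, so it vanishes in case (a).
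\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm3}]
If $\min\{\ve,\kappa\}>\delta_0$, then $\Delta>\delta_0$, and $\cE\le C\Delta$ by Lemma \ref{apriori}. Assume therefore that $\min\{\ve,\kappa\}\le\delta_0$. To absorb the term $k\theta^0_y$ in \eqref{rem}, define, as functions of $y$,
\[
\psi_0(y)=\int_y^Ye^{-c_V(y'-y)/k}\,\theta^0_y(y')\,dy',\qquad
\psi(y)=\psi_0(y)-\psi_0(0)\,\frac{e^{c_VY/k}-e^{c_Vy/k}}{e^{c_VY/k}-1}.
\]
Then $\psi$ vanishes at $y=0$ and $y=Y$, and $k\psi_y=c_V\psi-k\theta^0_y+\text{constant}$. By \eqref{dec2}, $|\theta^0_y|\le C(\beta\ve^{-1}e^{-c_0y/\ve}+\ve)$. Hence
\[
\|\psi\|\le2\|\psi_0\|\le C\beta\min\{1,k/\ve\}+C\ve\min\{1,k\}=C\Delta .
\]
The pair $(w,\phi-\psi)$ satisfies \eqref{lin} with sources $f+R\psi$ and $g$. Proposition \ref{stability} and \eqref{sources} yield $\cE\le C\Delta$. The velocity estimate follows from $r^{n-1}(u-u^0-u^\far)=\ve w$.
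\end{proof}

\subsection{The lower bound}

In this subsection all functions are regarded as functions of $y\in[0,Y]$. For an interval $[y_0,y_0+2\ell]\subset[0,Y]$, write
\[
\mathsf D F=F(y_0)-2F(y_0+\ell)+F(y_0+2\ell).
\]
Integrate the second equation of \eqref{rem} over each half of this interval and subtract. The unknown constant $e$ cancels, and we obtain
\begin{equation}\label{second}
|\mathsf D\theta^0|\le C\Big(1+\frac\ell k\Big)\cE+\frac{2\ell}k\sup_{[y_0,y_0+2\ell]}|g| .
\end{equation}
We apply this once at each end of $[0,Y]$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm3}]
\emph{Step 1: the far field.} Take $y_0=Y-2\ell$. By \eqref{dec3},
\[
\theta^0-\theta^0_\infty=-A_\infty\ve z^m+O(\ve z^{m+1})\quad\text{for small }z,\qquad A_\infty\ge c .
\]
Since $2^m>2$, there are constants $c_1,\ell_0>0$ such that $|\mathsf D\theta^0|\ge c_1\ve\ell^m$ for $\ell\le\ell_0$. By \eqref{sources}, the last term of \eqref{second} is at most
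\[
C\ve\,\frac\ell k\,\min\{\ell,k\}^m=C_1\ve\ell^m\min\Big\{\frac\ell k,\Big(\frac k\ell\Big)^{m-1}\Big\}.
\]
Fix $\zeta\in(0,1)$ with $C_1\max\{\zeta,\zeta^{m-1}\}\le c_1/2$. Choose $\ell=\ell_0$ if $k\le\zeta\ell_0$, and $\ell=\zeta^2\ell_0$ otherwise. In both cases the last term of \eqref{second} is at most $c_1\ve\ell^m/2$. Hence $c\ve\le C(1+1/k)\cE$, that is,
\begin{equation}\label{low1}
\ve\min\{1,k\}\le C\cE .
\end{equation}

\emph{Step 2: the boundary.} Take $y_0=0$ and $\ell=L\ve$, where $L\ge1$ will be fixed below and $2L\ve\le Y$. The constants $c,C$ do not depend on $L$. By \eqref{dec1} and \eqref{dec2},
\begin{equation}\label{tail}
|p^0(\ell)-p_+|+|\theta^0(2\ell)-\theta^0(\ell)|\le C\beta e^{-c_0L}+CL\ve^2 .
\end{equation}
The quantity $c_V\theta^0+p_+v^0+(v^0I[v^0]+a_0(v^0)^2)$ is constant. The $y$-derivative of the expression in parentheses is bounded by $C\ve(|v^0_y|+1)$. With \eqref{dec2}, this gives
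\[
|v^0(\ell)-v_-|\le C|\theta^0(\ell)-\theta_-|+C\ve\beta+CL\ve^2 .
\]
By Lemma \ref{apriori}, $|p^0(\ell)-p_-|$ obeys the same bound. Combining this with \eqref{tail} and $\beta\le|p^0(\ell)-p_-|+|p^0(\ell)-p_+|$, we get
\[
\beta\le C|\mathsf D\theta^0|+C(e^{-c_0L}+\ve)\beta+CL\ve^2 .
\]
Fix $L$ large and then $\ve_1>0$ small. For $\ve\le\ve_1$ we obtain $\beta\le C|\mathsf D\theta^0|+C\ve^2$. Since $\|g\|\le C\ve k$, inequality \eqref{second} yields
\[
\beta\le C\Big(1+\frac\ve k\Big)\cE+C\ve^2 .
\]
This also holds for $\ve>\ve_1$, since then $\beta\le C\ve^2$. Multiplying by $\min\{1,k/\ve\}$ and using \eqref{low1}, we conclude that
\[
\beta\min\{1,k/\ve\}\le C\cE+C\ve\min\{\ve,k\}\le C\cE .
\]
Together with \eqref{low1}, this proves $\Delta\le C\cE$.
\end{proof}

\section{Uniqueness and Non-uniqueness}\label{S8}

\subsection{Small Prandtl number}

The variable used here goes back to Becker's integration of the shock layer \cite{Be}. It makes the system tridiagonal, and the sign argument is of the kind used in \cite{S}.

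\begin{proof}[Proof of Theorem \ref{thm1}, case \textup{(b)}]
Let $W=\theta+\mu u^2/(2\kappa)$. We have
\[
\frac\mu\ve\,uu_y=R\theta-\sigma v-\mu(n-1)\ve r^{-n}v^2 .
\]
So \eqref{sys} becomes
\[
kW_y=c_PW+bv^2-E,\qquad
\mu\ve r^{1-n}v_r=\frac{RW}v+\Big(1-\frac{R\mu}{2\kappa}\Big)\ve^2r^{2-2n}v-P,
\]
where, by the hypothesis (b),
\[
b=\frac12\Big(1-\frac{c_P\mu}\kappa\Big)\ve^2r^{2-2n}-\lambda(n-1)\ve r^{-n}\ge0 .
\]
Suppose that there are two distinct solutions. Put $\tau=W_1-W_2$, $w=v_1-v_2$, $Z=P_2-P_1$ and $e=E_2-E_1$, with the labels chosen so that $e\ge0$. Then
\[
k\tau_y=c_P\tau+b_1w+e,\qquad
\mu\ve r^{1-n}w_r=\frac{R\tau}{v_1}+b_2w+Z,\qquad
Z_r=(n-1)\ve^2r^{1-2n}w,
\]
where $b_1\ge0$ is bounded and $b_2$ is continuous. Also $\tau(1)=w(1)=0$, and $\tau,w,Z$ vanish at infinity.

There is no point at which $\tau,w,Z$ are all nonnegative. Indeed, the off-diagonal coefficients and the source are nonnegative, so these signs would persist. Then $\tau$ and $Z$ would be nondecreasing, and hence zero, on a half-line. This forces $w=0$ there and $e=0$, and the two solutions would coincide. In particular $Z(1)<0$. Moreover $e>0$, for otherwise we could exchange the labels.

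Let $r_*\in(1,\infty]$ be the first zero of $Z$. We claim that $w\ge0$ implies $\tau>0$ on $(1,r_*)$. Since $\tau>0$ just to the right of $r=1$, a failure would occur at a first point, where $w\ge0\ge\tau$. At that point, $\tau=0$ implies $\tau_r>0$, and $w=0$ implies $w_r<0$. So $w>0>\tau$ slightly to the left, which is a contradiction.

As $Z$ rises to $0$ at $r_*$, there are points tending to $r_*$ at which $w>0$, and hence $\tau>0$. If $r_*<\infty$, then $\tau,w,Z\ge0$ at $r_*$, which we have excluded. If $r_*=\infty$, then $k\tau_y\to e>0$ and $\tau(\infty)=0$ force $\tau<0$ for large $r$. This is again a contradiction.
\end{proof}

\subsection{Failure of uniqueness}

We take $n=3$, $R=\ve=v_\pm=1$, $\theta_\pm=p_+\le10^{-3}$, and
\[
\mu=\frac1\eta,\qquad \nu=c_V=\eta^2,\qquad \kappa=\frac\eta\Lambda,
\qquad 0<\eta<\frac12,\quad \Lambda>0 .
\]
These coefficients are admissible because $\lambda=\mu-2\nu>0$. Now $y=1-1/r$. For $T=\eta\theta$ and $E'=\Lambda E$, the system \eqref{sys} reads
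\begin{equation}\label{scaled}
\begin{gathered}
vv_r=r^2(T-\eta\sigma v),\qquad T_y=\Lambda(\eta T+h)-E',\qquad h=Nv+4\eta^2r^{-3}v^2,\\
v(1)=1,\qquad T(1)=T(\infty)=\eta p_+ .
\end{gathered}
\end{equation}
We show that, for small $\eta$, a hotter solution can occur at a smaller value of $\Lambda$, so that the solution curve must fold. In this subsection $c$ and $C$ are absolute constants, and $\Lambda^*=10^4$.

\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{Step 1: the limit $\eta\to0$.} Fix $p_+$. Consider solutions with $\eta\to0$, $\Lambda\le\Lambda^*$ and $\|T\|\le10^{-2}$. The bound $N\ge p_+/2$ and inequality \eqref{gronwall} hold for all coefficients. The latter reads $(u^2)_y\le2T+\eta u^2$. Hence $u\le C$, $v\le Cr^2$ and $|\sigma|+P\le C$.

So $(v^2)_r$ is locally bounded and is at least $-C\eta r^4$. Integrating the second equation over $0\le y\le1/2$ bounds $E'$. Thus $T_y$ is locally bounded. Since $h>0$, we also have $T_y\ge-C$, and therefore $T\le\eta p_++C/r$.

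Along a subsequence, $\Lambda$ and $E'$ converge, $v$ converges locally uniformly, and $T$ converges uniformly. The limit satisfies $T\ge0$, $v\ge1$ and
\begin{equation}\label{LP}
\begin{gathered}
vv_r=r^2T,\qquad T_y=\Lambda Nv-E',\qquad N=p_++\frac12\int_r^\infty s^{-4}v_s\,ds,\\
v(1)=1,\qquad T(1)=T(\infty)=0 .
\end{gathered}
\end{equation}

\emph{Step 2: if $\Lambda=\Lambda^*$ and $\eta$ is small, every solution has $\|T\|>10^{-2}$.} Otherwise Step 1 gives a limit with $v_r\le r^2/100$, and hence $N\le p_++1/200$. For $1\le r\le2$, this limit has $v<2$ and $\sigma=N-r^{-4}v/2<-1/50$. For small $\eta$ along the subsequence, it follows that on this interval
\[
v_y=r^4\Big(\frac Tv-\eta\sigma\Big)\ge\frac T2,\qquad
h_y\le(\sigma+8\eta^2r^{-3}v)\,v_y\le-\frac T{100}.
\]
Thus $T_{yy}-\Lambda^*\eta T_y+100\,T\le0$ for $0\le y\le1/2$. Multiply by $e^{-\Lambda^*\eta y}\cdot e^{\Lambda^*\eta y/2}\sin2\pi y$ and integrate by parts. Since $T>0$, we get $100-(\Lambda^*\eta)^2/4\le4\pi^2$. This is false for small $\eta$.

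\emph{Step 3: a consequence of uniqueness.} Suppose that the theorem is false. By Remark \ref{cont}, for fixed $\eta$ the norm $\|T\|$ is continuous in $\Lambda$ and tends to $\eta p_+$ as $\Lambda\to0$. By Step 2, for small $\eta$ it takes first the value $p_+$ and later the value $p_+^{3/4}<10^{-2}$ before $\Lambda$ reaches $\Lambda^*$. Let $\eta\to0$. Step 1 produces two solutions of \eqref{LP}, with
\begin{equation}\label{order}
\|T_1\|=p_+,\qquad \|T_2\|=p_+^{3/4},\qquad \Lambda_1\le\Lambda_2\le\Lambda^* .
\end{equation}
We show that this is impossible when $p_+$ is small.

\emph{Step 4: estimates for \eqref{LP}.} Consider either solution, and put $\alpha=\|T\|\ge p_+$. We have $\Lambda>0$, since otherwise $T$ is affine in $y$ and vanishes.

The function $v$ increases to some $v_\infty\le\infty$, and $T_y\to\Lambda p_+v_\infty-E'$ as $y\to1$. This limit cannot be positive, since $T\ge0$ and $T(\infty)=0$. So $v_\infty<\infty$. It cannot be negative either, since then $rT$ would have a positive limit and $v$ would be unbounded. Thus $E'=\Lambda p_+v_\infty$, and $T_y=0$ at $y=1$.

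Differentiating \eqref{LP} gives
\begin{equation}\label{osc}
T_{yy}+\frac\Lambda2\,T=\Lambda Nv_y\ge0 .
\end{equation}
Testing with $\sin\pi y$ and with $y$, we obtain
\begin{equation}\label{tests}
J:=\frac12-\frac{\pi^2}\Lambda=\frac{\int_1^\infty N\sin(\pi/r)\,v_r\,dr}{\int_0^1T\sin\pi y\,dy},
\qquad \int_1^\infty Nyv_r\,dr=\frac12\int_0^1yT\,dy .
\end{equation}
In particular $\Lambda\ge2\pi^2$.

By \eqref{osc}, $T_{yy}\ge-C\alpha$. Since $T_y\ge0$ at $y=0$ and $T_y=0$ at $y=1$, it follows that $|T_y|\le C\alpha$. Hence both integrals of $T$ in \eqref{tests} lie between $c\alpha$ and $\alpha$, and $T\le C\alpha/r$. From \eqref{LP} we then get
\begin{equation}\label{LPest}
v^2-1\le C\alpha r^2,\qquad v_r\le C\alpha r,\qquad 0\le N-p_+\le C\alpha r^{-2}.
\end{equation}
Finally, $T_y\ge0$ at $y=0$ gives $p_+v_\infty\le N(1)\le C\alpha$.

\emph{Step 5: the larger solution.} Let $\alpha=p_+^{3/4}$. Then $v_\infty\le Cp_+^{-1/4}$, and by \eqref{LPest},
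\[
\int_1^\infty\frac{v_r}r\,dr\le C\sqrt\alpha\int_1^{v_\infty}\frac{dv}{\sqrt{v^2-1}}\le C\sqrt\alpha\,|\log p_+| .
\]
The numerator of $J$ is therefore at most $C(p_+\sqrt\alpha\,|\log p_+|+\alpha^2)$. Hence
\[
J_2\le Cp_+^{5/8}|\log p_+| .
\]

\emph{Step 6: the smaller solution.} Let $\alpha=p_+$. Then $v\le C$ and $N\le Cp_+$, and the second identity in \eqref{tests} gives $v_\infty-1\ge c$. By \eqref{LPest}, there are absolute constants $L\ge2$ and $l>0$ such that
\[
-T_y=\Lambda\big\{p_+(v_\infty-v)-(N-p_+)v\big\}\ge cp_+
\qquad\text{for }L\le r\le2lp_+^{-1/2}.
\]
For $L\le r\le lp_+^{-1/2}$, it follows that $T(r)\ge T(r)-T(2r)\ge cp_+/r$, and so $v_r\ge cp_+r$. The numerator of $J$ is thus at least $cp_+^2(lp_+^{-1/2}-L)$. For small $p_+$ this gives
\[
J_1\ge cp_+^{1/2}.
\]
Therefore $J_1>J_2$ when $p_+$ is small enough. This means $\Lambda_1>\Lambda_2$, which contradicts \eqref{order}.
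\end{proof}

\end{document}
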